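\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bI}{\boldsymbol{I}}
\newcommand{\bsig}{\boldsymbol{\sigma}}
\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\bchi}{\boldsymbol{\chi}}
\newcommand{\boldeta}{\boldsymbol{\eta}}
\newcommand{\nk}{\nabla_{\!\bk}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ZW}{\tilde{Z}^e}
\newcommand{\ZT}{\tilde{\mathcal{Z}}^e_2}
\newcommand{\MM}{\tilde{M}_2}

\begin{document}

\title{On the Willis and two-scale impedances of periodic media:
a short proof by reciprocity}
\author{Claude}
\date{Autonomous unpublished manuscript}
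\maketitle

\begin{abstract}
The mean motion of a periodic medium can be described either by the exact
effective impedance of Willis or by the polynomial impedance of two-scale
homogenization. For the scalar wave equation, Meng and Guzina found that the
second-order versions of these quantities differ by an explicit polynomial
factor. Their derivation passes through five orders of a formal expansion of the
forced wavefield. We prove the same theorem without expanding the wavefield.
Once normalized by its mean, the wavefield equals $1+O(\epsilon)$, and
reciprocity with two sums of cell functions then gives two scalar equations.
Eliminating their common unknown leaves one identity, whose real part is the
theorem and whose imaginary part is the solvability of the cell problems. The
argument uses only the Poincar\'e inequality and the Lax--Milgram lemma, allows
for bounded measurable stiffness and density, and gives an error bound that is
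uniform across the acoustic branch.
\end{abstract}

\section{Introduction}

Long waves in a periodic composite are dispersive, and there are two customary
ways of building this into an equation for the mean motion. Willis' approach
\cite{W11,NSK12} drives the medium by a plane-wave body force and averages the
response over the unit cell. The ratio of force to mean response is the effective
impedance $\ZW$, an exact function of wavenumber and frequency. Two-scale
homogenization \cite{BLP78} instead produces a differential equation whose
coefficients come from static cell problems. At the second order \cite{WG15}, its
symbol is a quartic polynomial~$\ZT$.

Following the study of asymptotic approximations to Willis' theory in
\cite{NHA16}, Meng and Guzina \cite[Theorem~4.1]{MG18} showed that in the
long-wavelength, low-frequency (LW-LF) regime $\ZW$ agrees through the fourth
degree with $\ZT/\MM$, where $\MM$ is an explicit quadratic polynomial. For
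constant density, the corresponding correction of the source term appears in
\cite{ABV16}. The derivation in \cite{MG18} postulates a series for the forced
wavefield, starting at order $\epsilon^{-2}$, and treats five successive field
equations: four are solved and three are averaged. The odd term in the mean is
removed with the aid of an identity between cell functions and of the fact that
$\ZW$ is real, which is read from a Bloch eigenfunction expansion. The averaged
equations are then recombined. The calculation is formal, and it excludes the
quasi-static dispersion cone.

Rigorous high-order theories are available in neighboring settings. Allaire,
Lamacz and Rauch \cite{ALR22} analyze the two-scale hierarchy to all orders with
variable density, and pass between effective equations by multiplying the source
by a differential operator. Benoit and Gloria \cite{BG19} work with truncated
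Taylor series of Bloch waves, and Duerinckx, Gloria and Ruf \cite{DGR24} compare a
spectral ansatz for the forced problem with the two-scale one. The static averaged
symbol is expanded in \cite{DGL19}, and sources in a band gap are treated in
\cite{MOG22}. These works construct a high-order approximation of the wavefield,
each with its own correctors. We know of no proof of the theorem of \cite{MG18},
with its explicit factor, other than the original one.

The point of this note is that no such approximation is needed. We use the cell
functions only as \emph{test functions}, against an exact wavefield whose leading
term is all that we determine. This dispenses with the series, the hierarchy, the
auxiliary identity and the Bloch eigenfunctions. The individual tools are not new.
Testing against correctors is the idea behind Tartar's method \cite{MT97}, and
reciprocity between pairs of cell solutions is used systematically in
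\cite{CBR26}. Our first test function is a variable-density version of the
Taylor--Bloch wave of \cite{BG19}. Solving first for the zero-mean part of a field
is the usual Schur complement reduction, see e.g.\ \cite{ALR22,DGJ26}. The idea of
discarding odd terms because $\ZW$ is real is taken from \cite[Remark~7]{MG18}.

\section{Preliminaries}\label{Prelim}

Let $Y\subset\R^d$, $d\geqslant1$, be a rectangular unit cell, and let
$\av{\cdot}$ be the average over~$Y$. The stiffness $G$ and density $\rho$ are
real, $Y$-periodic, measurable, and bounded above and below by positive constants.
A body force $\tilde f e^{i\bk\cdot\bx}$ with constant amplitude $\tilde f$ and
frequency $\omega$ generates the motion $\tilde u(\bx)e^{i\bk\cdot\bx}$, where
$\tilde u$ is periodic and
\begin{equation}\label{PDE}
-P\tilde u=\tilde f,\qquad
Pg:=\nk\cdot(G\nk g)+\omega^2\rho g,\qquad \nk:=\nabla+i\bk .
\end{equation}
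The Willis impedance is the coefficient in the mean-field equation
\begin{equation}\label{Willis}
\ZW\av{\tilde u}=\tilde f .
\end{equation}
Thus $\ZW=1/\av{\tilde w}$, where $\tilde w$ solves \eqref{PDE} with $\tilde f=1$.
The LW-LF regime is
\[
\bk=\epsilon\hat\bk,\qquad \omega=\epsilon\hat\omega,\qquad \epsilon\to0,
\]
with $(\hat\bk,\hat\omega)$ in a fixed ball of $\R^{d+1}$ centered at the origin.
Unless stated otherwise, constants depend only on this ball and on $Y$, $G$
and~$\rho$.

Let $H^1_p$ be the space of complex periodic $H^1$ functions, with norm
$\|\cdot\|_1$, and let $V$ be its zero-mean subspace. All equations are understood
in the antidual of $H^1_p$, with norm $\|\cdot\|_{-1}$. For square-integrable $g$
and $\bs$, the pairing with $h\in H^1_p$ is
\[
(g,h)=\av{g\bar h},\qquad (\nabla\cdot\bs,h)=-\av{\bs\cdot\nabla\bar h},
\]
which incorporates the periodicity conditions on the fluxes. For a functional $F$
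we put $\av F=(F,1)$. Note that a divergence has zero mean, that $F$ is a constant
if and only if it vanishes on $V$, and that the form
\begin{equation}\label{form}
(Pg,h)=-\av{G\,\nk g\cdot\overline{\nk h}}+\omega^2\av{\rho g\bar h}
\end{equation}
is Hermitian.

\section{Reciprocity representation of the Willis impedance}\label{Rep}

The response to a unit force is unbounded as $\epsilon\to0$. We therefore
prescribe the mean motion and let the force be the unknown.

\begin{lemma}\label{Rec}
For small $\epsilon$ there is a unique $\psi\in H^1_p$ such that $\av\psi=1$ and
$P\psi$ is constant. This constant, denoted by $-\ZW$, is real. Moreover
$\|\psi-1\|_1=O(\epsilon)$, and
\begin{equation}\label{rec}
(Pg,\psi)=-\ZW\av g\qquad\text{for all }g\in H^1_p .
\end{equation}
\end{lemma}

\begin{proof}
For $h\in V$ and small $\epsilon$, \eqref{form} and the Poincar\'e inequality give
\[
-(Ph,h)\geqslant\tfrac12\av{G|\nabla h|^2}-C\epsilon^2\av{|h|^2}
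\geqslant c\|h\|_1^2,\qquad |(P1,h)|\leqslant C\epsilon\|h\|_1 .
\]
By the Lax--Milgram lemma there is a unique $v\in V$ for which $P(1+v)$ vanishes
on~$V$, and $\|v\|_1=O(\epsilon)$. Take $\psi=1+v$. Since \eqref{form} is
Hermitian, $\ZW=-(P\psi,\psi)$ is real and
$(Pg,\psi)=\overline{(P\psi,g)}=-\ZW\av g$.
\end{proof}

\begin{remark}\label{same}
The choice $g=\tilde u$ in \eqref{rec} gives \eqref{Willis}, so the number $\ZW$
in the lemma is the Willis impedance. If $\ZW\neq0$, then $\tilde w=\psi/\ZW$
exists. It is unique, because an unforced solution has zero mean by
\eqref{Willis} and hence vanishes by coercivity on~$V$.
\end{remark}

\section{LW-LF comparison with the two-scale impedance}\label{Comp}

\subsection{Cell functions and the two-scale impedance}

We first recall the objects that occur in the statement of the theorem. It is
convenient to contract each cell tensor of \cite{MG18} with the matching power of
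$i\bk$, which leaves five scalar functions
$\chi_1,\chi_2,\chi_3,\eta_0,\eta_1\in V$. With $\chi_0=1$ and $\eta_{-1}=0$, write
\[
\bsig_n=G(\nabla\chi_n+i\bk\chi_{n-1}),\qquad
\btau_n=G(\nabla\eta_n+i\bk\eta_{n-1}),
\]
and set $\rho_0=\av\rho$, $r=\rho/\rho_0$ and $\mu_0=i\bk\cdot\av{\bsig_1}$. The
cell problems are
\begin{gather}
\nabla\cdot\bsig_1=0,\qquad
\nabla\cdot\bsig_2+i\bk\cdot\bsig_1=\mu_0r,\qquad
\nabla\cdot\bsig_3+i\bk\cdot\bsig_2=\mu_0r\chi_1+a,\label{chi}\\
\nabla\cdot\btau_0=r-1,\qquad
\nabla\cdot\btau_1+i\bk\cdot\btau_0=r\chi_1+b,\label{eta}
\end{gather}
where $a=i\bk\cdot\av{\bsig_2}-\mu_0\av{r\chi_1}$ and
$b=i\bk\cdot\av{\btau_0}-\av{r\chi_1}$. In each equation the two sides have the
same mean, so the Lax--Milgram lemma determines the five functions uniquely, one
after another. The constants $a$ and $b$ are absent from \cite{MG18}. We include
them so as not to presuppose solvability, and the proof will show that they vanish.

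By linearity, $\chi_n$, $\eta_n$, $\bsig_n$ and $\btau_n$ are independent of
$\omega$ and are homogeneous polynomials of degree $n$ in $i\bk$ with real
coefficients. The same holds for $\mu_0$, $a$ and $b$, with degrees $2$, $3$
and~$1$. \emph{Each quantity of degree $n$ is thus $O(\epsilon^n)$, real for even
$n$ and purely imaginary for odd~$n$.} The real symmetric cell tensors of
\cite{MG18} are recovered from $\chi_n=\bchi^{(n)}\!:(i\bk)^n$ and
$\eta_n=\boldeta^{(n)}\!:(i\bk)^n$, where $(i\bk)^n$ is a tensor power and the
colon is full contraction. Likewise, the effective tensors are given by
\[
\bmu^{(0)}\!:(i\bk)^2=\mu_0,\qquad
\bmu^{(2)}\!:(i\bk)^4=i\bk\cdot\av{\bsig_3},\qquad
\brho^{(2)}\!:(i\bk)^2=\av{\rho\chi_2}.
\]
The second-order two-scale impedance \cite{WG15,MG18} is
\begin{equation}\label{ZT}
\ZT=D+E,\qquad
\begin{aligned}
D&=\bmu^{(0)}\!:(i\bk)^2+\rho_0\,\omega^2,\\
E&=\bmu^{(2)}\!:(i\bk)^4+\brho^{(2)}\!:(i\bk)^2\omega^2 .
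\end{aligned}
\end{equation}

\subsection{The main result}

Our aim is the relation $\MM\ZW=\ZT+O(\epsilon^5)$, where the modulation factor of
\cite{MG18} is
\begin{equation}\label{M}
\MM=-1-m,\qquad
m=\big\langle G(\nabla\boldeta^{(1)}+\bI\eta^{(0)})\big\rangle:(i\bk)^2
+\av{\rho\eta^{(0)}}\,\omega^2
\end{equation}
and $\bI$ is the identity tensor. In contracted notation,
\[
D=\mu_0+\omega^2\rho_0,\qquad
E=\av{i\bk\cdot\bsig_3+\omega^2\rho\chi_2},\qquad
m=\av{i\bk\cdot\btau_1+\omega^2\rho\eta_0}.
\]
These three polynomials in $(\bk,\omega)$ are real and homogeneous, of degrees
$2$, $4$ and~$2$.

\subsection{Two test functions}

We apply \eqref{rec} to
\[
\Phi=1+\chi_1+\chi_2+\chi_3\qquad\text{and}\qquad\Theta=\eta_0+\eta_1,
\]
whose means are $1$ and $0$. Their fluxes are
$G\nk\Phi=\bsig_1+\bsig_2+\bsig_3+i\bk G\chi_3$ and
$G\nk\Theta=\btau_0+\btau_1+i\bk G\eta_1$. Adding the equations in \eqref{chi},
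and then those in \eqref{eta}, therefore gives
\begin{equation}\label{sums}
P\Phi=Dq+a+R,\qquad P\Theta=q-1+b+S,
\end{equation}
with the \emph{same} function $q=r(1+\chi_1)$ in both, and with
\begin{align*}
R&=i\bk\cdot\bsig_3+\omega^2\rho\chi_2+\nabla\cdot(i\bk G\chi_3)
   +(\omega^2\rho-|\bk|^2G)\chi_3,\\
S&=i\bk\cdot\btau_1+\omega^2\rho\eta_0+\nabla\cdot(i\bk G\eta_1)
   +(\omega^2\rho-|\bk|^2G)\eta_1 .
\end{align*}
Counting degrees, $\|R\|_{-1}=O(\epsilon^4)$ and $\av R=E+O(\epsilon^5)$. Since
$\|\psi-1\|_1=O(\epsilon)$, it follows that
\[
(R,\psi)=\av R+(R,\psi-1)=E+O(\epsilon^5).
\]
In the same way, $\|S\|_{-1}=O(\epsilon^2)$ and $(S,\psi)=m+O(\epsilon^3)$. Pairing
\eqref{sums} with $\psi$ and using \eqref{rec}, we obtain the two scalar equations
\begin{equation}\label{two}
\begin{aligned}
-\ZW&=D\,(q,\psi)+a+E+O(\epsilon^5),\\
0&=(q,\psi)-1+b+m+O(\epsilon^3).
\end{aligned}
\end{equation}

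\subsection{Comparison of the impedances}

It remains to eliminate $(q,\psi)$. Part (ii) below is Theorem~4.1 of \cite{MG18},
under the hypothesis made there, and part (i) is its uniform version.

\begin{theorem}\label{Main}
The constants $a$ and $b$ vanish, and the following statements hold with $\ZT$ and
$\MM$ given by \eqref{ZT} and \eqref{M}.
\begin{itemize}
\item[(i)] Uniformly for bounded $(\hat\bk,\hat\omega)$,
\begin{equation}\label{main}
\ZW=\MM^{-1}\ZT+O(\epsilon^5).
\end{equation}
\item[(ii)] Fix $(\hat\bk,\hat\omega)$ with
$\bmu^{(0)}\!:(i\hat\bk)^2+\rho_0\hat\omega^2\neq0$. Then $\tilde w$ exists for
small $\epsilon>0$, and $\av{\tilde w}=\epsilon^{-2}w_0+w_2+O(\epsilon)$ with
$w_0\neq0$ and $w_2$ independent of~$\epsilon$. The second-order Willis impedance
$\ZW_2:=\epsilon^2/(w_0+\epsilon^2w_2)$ satisfies
\[
\ZW_2=\MM^{-1}\ZT+O(\epsilon^5).
\]
\end{itemize}
\end{theorem}

\begin{proof}
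Subtracting $D$ times the second equation in \eqref{two} from the first yields
\begin{equation}\label{key}
-\ZW=(D+E-Dm)+(a-Db)+O(\epsilon^5).
\end{equation}
The left side and the first bracket are real, while the second bracket is purely
imaginary.

The imaginary part of \eqref{key} says that the homogeneous cubic $a-Db$ is
$O(\epsilon^5)$, so it vanishes identically. Its coefficient of $\omega^2$ is
$-\rho_0b$. Hence $b=0$, and then $a=0$.

The real part of \eqref{key}, multiplied by $1+m$, reads
\[
\MM\ZW=\ZT+m(E-Dm)+O(\epsilon^5).
\]
As $m(E-Dm)=O(\epsilon^6)$ and $\MM=-1+O(\epsilon^2)$, this proves (i).

In (ii), $D$ is a fixed nonzero multiple of $\epsilon^2$, so $\ZW\neq0$ for small
$\epsilon>0$. By Remark~\ref{same} and \eqref{key},
\[
\av{\tilde w}=\frac1{\ZW}=-\frac1D+\frac{E-Dm}{D^2}+O(\epsilon).
\]
By homogeneity, the first two terms on the right are $\epsilon^{-2}w_0$ and $w_2$.
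Therefore $\ZW=\epsilon^2/(w_0+\epsilon^2w_2+O(\epsilon^3))=\ZW_2+O(\epsilon^5)$,
and (ii) follows from~(i).
\end{proof}

\begin{remark}
The second equation in \eqref{two} gives the modulation factor a meaning:
\[
-\MM^{-1}=\rho_0^{-1}\big\langle\rho\,(1+\chi_1)\bar\psi\big\rangle+O(\epsilon^3).
\]
Up to sign, its reciprocal is the mass-weighted overlap of the forced wave $\psi$
with the first-order approximation $1+\chi_1$ of the free wave.
\end{remark}

\begin{remark}
By \eqref{Willis} and \eqref{main}, every solution of \eqref{PDE} satisfies
$\big(\ZT+O(\epsilon^5)\big)\av{\tilde u}=\MM\tilde f$. This is the two-scale
equation with modulated source found in \cite{MG18}. It holds both on and off the
acoustic branch.
\end{remark}

Two complements, neither of which is used above, are proved in the Appendix. The
second shows that the factor is nontrivial in every heterogeneous medium.

\begin{lemma}\label{Extra}
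The remainder in \eqref{main} is $O(\epsilon^6)$. Furthermore, $\MM\equiv-1$ if
and only if both $G$ and $\rho$ are constant.
\end{lemma}

\section{Analytical example}

As a check on the signs, take $Y=(0,1)$, $G=1$ and $\rho=1+\delta\cos2\pi x$ with
$|\delta|<1$, and put $s=\delta^2/(8\pi^2)$. The cell problems give $\chi_1=0$,
$\eta_0=-\delta\cos(2\pi x)/(4\pi^2)$, $\chi_2=-k^2\eta_0$ and
$\av{\sigma_3}=\av{\tau_1}=0$, so that
\[
\ZT=\omega^2-k^2+sk^2\omega^2,\qquad \MM=-1+s\omega^2 .
\]
On the other hand $\psi=1-\omega^2\eta_0+O(\epsilon^3)$, and averaging
$P\psi=-\ZW$ directly gives $\ZW=k^2-\omega^2-s\omega^4+O(\epsilon^5)$. The
dispersive term is a multiple of $k^2\omega^2$ in one impedance and of $\omega^4$
in the other, and indeed $\MM\ZW=\ZT+O(\epsilon^5)$.

\section{Summary and conclusions}

The comparison theorem of Meng and Guzina rests on two facts. The forced wave of
unit mean is $1+O(\epsilon)$, and the two families of cell problems, once summed,
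contain the same source $\rho(1+\chi_1)/\rho_0$. Reciprocity turns these facts
into the pair of scalar equations \eqref{two}, from which the modulation factor,
the error bound and the solvability of the cell problems all follow. The other
topics of \cite{MG18}, namely the eigenfunction representation of the constitutive
law and the treatment of dipole sources, are separate from this theorem and have
not been considered here.

\section{Appendix}

\noindent{\bf Proof of Lemma~\ref{Extra}}: The form \eqref{form} is polynomial in
$(\bk,\omega)$, and its negative is coercive on $V$ at the origin. By a Neumann
series, $\psi$ and $\ZW=-\av{P\psi}$ are therefore analytic near the origin.
Complex conjugation of $P\psi=-\ZW$ shows that
$\ZW(-\bk,-\omega)=\ZW(\bk,\omega)$. Hence $\ZW-\MM^{-1}\ZT$ is an even analytic
function. Being $O(\epsilon^5)$, it is $O(\epsilon^6)$.

If $G$ and $\rho$ are constant, then $\chi_1=\eta_0=\eta_1=0$ and $m\equiv0$.
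Conversely, let $m\equiv0$. Its coefficient of $\omega^2$ is $\av{\rho\eta_0}$,
which equals $-\rho_0\av{G|\nabla\eta_0|^2}$ by the first equation in \eqref{eta}.
Thus $\eta_0=0$ and $r=1$, and the second equation becomes
$\nabla\cdot(G\nabla\eta_1)=\chi_1$. Multiplying $\nabla\cdot\bsig_1=0$ by
$\eta_1$ and this equation by $\chi_1$, and averaging, we find
\[
0=m=i\bk\cdot\av{G\nabla\eta_1}=-\av{G\nabla\chi_1\cdot\nabla\eta_1}
=\av{\chi_1^2}=-\av{|\chi_1|^2}.
\]
So $\chi_1=0$, that is $\nabla\cdot(G\bk)=0$, for every $\bk$. Hence $G$ is
constant as well. \hfill$\Box$

\end{document}
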